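\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
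\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bu}{\bar u}
\newcommand{\bS}{\bar\Sigma}

\begin{document}

\title[A unified variational setting]{A unified variational setting for critical and locally monotone SPDEs with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove well-posedness of stochastic evolution equations with L\'evy noise and fully locally monotone random coefficients in an arbitrary separable reflexive Gelfand triple. No compact embedding is needed, and the noise is limited only by monotonicity and coercivity. The result contains the critical variational setting of Agresti--Veraar and Bechtel--Germ--Veraar, including its blow-up criterion, as well as the existence and uniqueness theorems of Liu--R\"ockner and R\"ockner--Shang--Zhang. The monotonicity constant may grow linearly in the energy. We show that this is optimal: for any faster rate, both existence and uniqueness can fail.
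\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The variational method uses energy estimates in a Gelfand triple $(\cV,\cH,\cV^*)$ to solve equations of the form
\begin{equation}\label{eq:spde}
\begin{split}
du(t)+A(t,u(t))\,dt&=B(t,u(t))\,dW(t)+\int_Z C(t,u(t-),z)\,\widetilde N(dz,dt),\\
u(0)&=u_0.
\end{split}
\end{equation}
For monotone coefficients it is due to Pardoux \cite{Par}, Krylov and Rozovskii \cite{KR} and, with jumps, Gy\"ongy \cite{G82}. Many equations satisfy only a local version of monotonicity,
\begin{equation}\label{eq:introLM}
-\lb A(t,u)-A(t,v),u-v\rb\le \big(K(t)+\rho_1(u)+\rho_2(v)\big)|u-v|^2,
\end{equation}
where $|\cdot|$ is the norm of $\cH$ and $\rho_1,\rho_2$ are integrable along solutions. Uniqueness is then a consequence of Gronwall's lemma. Existence is harder, and three separate theories address it.

\subsection{Local monotonicity and critical nonlinearities}
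Liu and R\"ockner \cite{LR10} treat reflexive spaces $\cV$, but require $\rho_1=0$ or $\rho_2=0$. Their theorem was extended to L\'evy noise in \cite{BLZ}. R\"ockner, Shang and Zhang \cite{RSZ} allow both functions, which is called \emph{full} local monotonicity, and Kumar and Mohan \cite{KM} add jumps. These two papers need the embedding $\cV\hookrightarrow\cH$ to be compact, and they need a smallness condition for noise of gradient type.

The critical setting of Agresti and Veraar \cite{AV} needs neither. Bechtel, Germ and Veraar \cite{BGV} extended it to L\'evy noise, to coefficients that are singular in time, and to drifts that are only integrable in time with values in $\cH$. In return, $\cV$ must be a Hilbert space, and the coefficients must be locally Lipschitz perturbations of a nondegenerate quasilinear part. This rules out the $p$-Laplacian. In \cite[Section 1.5]{BGV} the authors ask for a theory that unifies these approaches.

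\subsection{Our goal}
We give such a theory. Compared with the main result \cite[Theorem 7.1]{BGV}, it has the following features.
\begin{enumerate}[(a)]
\item The space $\cV$ is any separable reflexive Banach space, and $\|v\|_\cV^2$ is replaced by a general convex energy.
\item The quasilinear structure, the nondegeneracy and all Lipschitz conditions are replaced by a single one-sided inequality. Its growth rate is optimal.
\item Global existence holds with the constant $\frac12$ in the coercivity condition and with random lower order terms.
\end{enumerate}
Compared with the existence and uniqueness theorems in \cite{RSZ,KM}, we remove the compactness and the smallness conditions, and we allow random coefficients and arbitrary growth in $|u|$ in the monotonicity and growth conditions.

\subsection{The setting and main result}
Write $\Sigma=(B,C)$ and
\[
\|\Sigma\|^2=\|B\|_{\cL_2(U,\cH)}^2+\|C\|_{L^2(Z,\cH;\nu)}^2,
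\]
where $\nu$ is the intensity of the jump measure. The following is the special case of Theorem~\ref{thm:global} in which the energy is a power of the norm.

\begin{theorem}\label{thm:intro}
Let $\cV$ be separable and reflexive and let $p\in(1,\infty)$. Let $A$ and $\Sigma$ be progressively measurable, with $A$ hemicontinuous. Suppose that for all $R,T>0$ there are a constant $c$ and a progressive process $K$ with paths in $L^1(0,T)$ such that, for $t\le T$ and $u,v\in\cV$ with $|u|,|v|\le R$,
\begin{align*}
-2\lb A(t,u)-A(t,v),u-v\rb+\|\Sigma(t,u)-\Sigma(t,v)\|^2&\le \Theta\,|u-v|^2,\\
|\lb A(t,u),v\rb|+\|\Sigma(t,u)\|^2&\le\Theta,
\end{align*}
where $\Theta=K(t)+c\|u\|_\cV^p+c\|v\|_\cV^p$. Suppose also that, for some $\kappa>0$ and some progressive $\phi$ with locally integrable paths,
\[
\lb A(t,v),v\rb-\tfrac12\|\Sigma(t,v)\|^2\ge\kappa\|v\|_\cV^p-\phi(t)(1+|v|^2),\qquad v\in\cV.
\]
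Then for every $\cF_0$-measurable $u_0:\Omega\to\cH$, equation \eqref{eq:spde} has a unique solution with paths in $D([0,\infty),\cH)\cap L^p_{\rm loc}([0,\infty),\cV)$. It depends continuously on $u_0$, locally uniformly in time in probability.
\end{theorem}

Under a much weaker, local form of coercivity we obtain a maximal solution and a blow-up criterion (Theorem~\ref{thm:local}). Theorem~\ref{thm:sharp} shows that, already for $p=2$ and without noise, the energy in the monotonicity condition cannot be replaced by any superlinear function of it.

\subsection{Overview of the paper and the method of proof}
Let $u_n$ be the Galerkin approximations. If $\rho_1$ and $\rho_2$ are both present in \eqref{eq:introLM}, the Gronwall weight $w_n=\exp(-\int_0^t\rho_1(u_n)\,ds)$ depends on $n$, and it need not converge strongly. This obstructs the usual monotonicity argument. We take weak limits of $w_n$, $w_nu_n$ and $w_n\Sigma(u_n)$, and write them as $w$, $w\bu$ and $w\bS$. When $u_n$ is compared with a fixed It\^o process $v$, the error term is affine in $(u_n,\Sigma(u_n))$, so these weak limits determine its limit. We make the error small by letting $v$ approximately solve
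\[
dv=\lambda(\bu-v)\,dt+\bS\,dY
\]
for large $\lambda$, where $Y$ stands for the noise. This is a stochastic version of the time regularization of Landes \cite{Lan}. It follows that a subsequence of $(u_n)$ is uniformly Cauchy in probability, and Minty's trick identifies the limit.

This argument occupies Section~\ref{sec:galerkin}, after the preparations in Sections~\ref{sec:prelim} and~\ref{sec:setting}. Sections~\ref{sec:local} and~\ref{sec:global} contain the local and the global theory. In Section~\ref{sec:appl} we recover the earlier settings, give an example on $\R^d$, and prove optimality.

\subsection{Related literature}
Full local monotonicity was first studied, with a compact embedding, for deterministic equations in \cite{Liu} and for additive noise in \cite{LR13}. When $\rho_1=0$ or $\rho_2=0$, gradient noise is treated in \cite{NS} under a strengthened coercivity condition and in \cite[Section 3.2]{GG} under a strengthened growth condition. Monotone equations with coefficients that are singular in time are studied in \cite{GK25}. We do not address moments of order higher than two, for which see \cite{NS,RSZ}. The paper \cite{RSZ} also constructs martingale solutions under a weaker monotonicity condition, without uniqueness. That result is not contained in ours, and Remark~\ref{rem:RSZ} shows that it is false without compactness.

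\section{Preliminaries}\label{sec:prelim}

The letter $c$ denotes constants that may change from line to line. Measurability of vector-valued maps means strong measurability.

\subsection{Gelfand triple and energy}
Let $\cV$ be a separable reflexive real Banach space, continuously and densely embedded in a Hilbert space $\cH$. The norm and inner product of $\cH$ are $|\cdot|$ and $(\cdot,\cdot)$. The pairing of $\cV^*$ with $\cV$ is $\lb\cdot,\cdot\rb$.

\begin{definition}
An \emph{energy} is a continuous, convex, even function $\cE:\cV\to[0,\infty)$ for which there are constants $2<a\le b$ and $c_0$ with
\begin{equation}\label{eq:energy}
a\,\cE(v)\le\cE(2v)\le b\,\cE(v),\qquad \|v\|_\cV\le c_0\big(1+|v|+\cE(v)\big),\qquad v\in\cV .
\end{equation}
\end{definition}

Typical choices are $\|v\|_\cV^p$ with $p>1$, sums $\sum_i\|v\|_{\cV_i}^{p_i}$ on an intersection of spaces, and $\int|\nabla v|^{p(x)}dx$ with $1<\inf p\le\sup p<\infty$.

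We fix an energy. Then $\cE(0)=0$, $\cE(u+v)\le b(\cE(u)+\cE(v))$, and $\cE$ is bounded on bounded subsets of $\cV$. Applying \eqref{eq:energy} to $2^kv_n$ shows that $v_n\to0$ in $\cV$ if and only if $|v_n|+\cE(v_n)\to0$. We put $\cE=\infty$ on $\cH\setminus\cV$. By reflexivity, $\cE$ is then lower semicontinuous on $\cH$.

Let $(S,m)$ be a finite measure space. A measurable $\xi:S\to\cV^*$ is called \emph{$\cE$-integrable} if there are $g\in L^1(S)$ and a constant $c$ such that, almost everywhere,
\begin{equation}\label{eq:Eint}
|\lb\xi,x\rb|\le g+c\,\cE(x)\qquad\text{for all }x\in\cV\text{ with }|x|\le1 .
\end{equation}

\begin{lemma}\label{lem:approx}
Let $\xi$ be $\cE$-integrable and let $L,\eps>0$. There is a bounded measurable $\xi':S\to\cH$ such that
\[
\int_S|\lb\xi-\xi',x\rb|\,dm\le\eps
\]
for all measurable $x:S\to\cV$ with $|x|\le L$ and $\int_S\cE(x)\,dm\le L$.
\end{lemma}

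\begin{proof}
Choose $k\ge0$ with $2^k\ge L$ and $c(2/a)^kL\le\eps/3$. Applying \eqref{eq:Eint} to $2^{-k}x$ gives $|\lb\xi,x\rb|\le2^kg+c(2/a)^k\cE(x)$. Hence there is $\delta>0$, independent of $x$, such that $\int_F|\lb\xi,x\rb|\,dm\le2\eps/3$ whenever $m(F)\le\delta$. By \eqref{eq:energy}, $\int_S\|x\|_\cV\,dm$ is bounded by some $L'$ independent of $x$. Since $\cH$ is dense in the separable space $\cV^*$, there are a set $F$ with $m(F)\le\delta$ and a simple $\cH$-valued $\xi'$ such that $\xi'=0$ on $F$ and $\|\xi-\xi'\|_{\cV^*}\le\eps/(3L')$ off $F$.
\end{proof}

\subsection{Stochastic calculus}
The filtered probability space $(\Omega,\cF,(\cF_t),\P)$ satisfies the usual conditions. It carries a cylindrical $(\cF_t)$-Wiener process $W$ on a separable Hilbert space $U$, and an $(\cF_t)$-Poisson random measure with $\sigma$-finite intensity $\nu$ on $Z$ and compensated measure $\widetilde N$. Put
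\[
\cU=U\oplus L^2(Z;\nu),\qquad \cG=\cL_2(\cU,\cH)=\cL_2(U,\cH)\oplus L^2(Z,\cH;\nu),
\]
and let $\|\cdot\|$ be the norm of $\cG$. For a progressive $\cG$-valued process $\gamma=(\gamma^1,\gamma^2)$ with locally square integrable paths we write
\[
M(t)=\int_0^t\gamma\,dY:=\int_0^t\gamma^1\,dW+\int_0^t\!\int_Z\gamma^2\,d\widetilde N .
\]
Here $\gamma$ is replaced by a predictable process that agrees with it $\P\otimes dt$-almost everywhere. The choice is immaterial, so we do not distinguish $u(t-)$ from $u(t)$ in integrands. The process $M$ is a c\`adl\`ag locally square integrable martingale, and $[M]-\int_0^\cdot\|\gamma\|^2ds$ is a local martingale. We refer to \cite{Met} for this calculus.

The symbol $\fm$ always denotes a real local martingale that starts at zero. Let $X\ge0$ be adapted and c\`adl\`ag, and suppose that $X(t)\le x_0+\int_0^tr\,ds+\fm(t)$ on $[0,T]$, where $x_0\ge0$ is $\cF_0$-measurable and $r$ is progressive. If $\E x_0+\E\int_0^T|r|\,ds<\infty$, then $\fm$ is a supermartingale, and optional stopping gives
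\begin{equation}\label{eq:max}
\E X(T)\le\E x_0+\E\int_0^Tr\,ds,\qquad
\delta\,\P\Big(\sup_{t\le T}X>\delta\Big)\le\E x_0+\E\int_0^Tr^+ds .
\end{equation}
If $r=0$ and $x_0$ is arbitrary, we apply this on $\{x_0\le\delta\}$ and get
\begin{equation}\label{eq:max0}
\P\Big(\sup_{t\le T}X>\delta\Big)\le\E\big(1\wedge \delta^{-1}x_0\big).
\end{equation}

\subsection{An energy inequality}
We need only one half of It\^o's formula for $|x|^2$. We prove it for general energies by the time discretization of \cite{KR}; see also \cite{GS}.

\begin{lemma}\label{lem:ito}
Let $\tau$ be a bounded stopping time, and let $x$ be an adapted c\`adl\`ag $\cH$-valued process with
\[
x(t)=x(0)+\int_0^t\xi\,ds+M(t),\qquad M(t)=\int_0^t\gamma\,dY,\qquad t\le\tau .
\]
Suppose that $\xi$ is progressive and satisfies \eqref{eq:Eint} on $[0,\tau)$ with a progressive $g\ge0$, and that $\int_0^\tau(g+\cE(x)+\|\gamma\|^2)\,ds<\infty$ a.s. Then a.s.\ the continuous process
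\[
|x(t)|^2-2\int_0^t\lb\xi,x\rb\,ds-2\int_0^t(x,dM)-[M](t)
\]
is nonincreasing on $[0,\tau]$.
\end{lemma}

\begin{proof}
The jumps cancel because $x$ and $M$ have the same jumps. By stopping, we may assume that $|x|\le L$ on $[0,\tau)$ and that the integral in the hypothesis is at most $L$. For $h>0$ and $\theta\in(0,1)$ let $t_k=(k+\theta)h$, $k\ge0$. Put $x^h=x(t_{k+1})\one_{\{t_{k+1}<\tau\}}$ on $(t_k,t_{k+1}]$ and $x^h=0$ on $[0,t_0]$. The average of $\E\int_0^\infty\cE(x^h)\,ds$ over $\theta$ is at most $L$, so we can choose $\theta=\theta(h)$ for which this expectation is at most $L$. As $h\to0$, $x^h\to x\one_{[0,\tau)}$ boundedly and almost everywhere in $\cH$. Lemma~\ref{lem:approx} therefore gives $\E\int_0^\tau|\lb\xi,x^h-x\rb|\,ds\to0$.

Let $\Delta_k$ denote the increment over $(t_k,t_{k+1}]$. On $\{t_{k+1}<\tau\}$ we have $x(t_{k+1})\in\cV$ a.s., and
\begin{align*}
\Delta_k|x|^2&=2(x(t_{k+1}),\Delta_kx)-|\Delta_kx|^2\\
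&=2\int_{t_k}^{t_{k+1}}\lb\xi,x^h\rb\,ds+2(x(t_k),\Delta_kM)+2(\Delta_kx,\Delta_kM)-|\Delta_kx|^2\\
&\le2\int_{t_k}^{t_{k+1}}\lb\xi,x^h\rb\,ds+2(x(t_k),\Delta_kM)+|\Delta_kM|^2 .
\end{align*}
The Riemann sums formed from the last two terms converge uniformly in probability to $2\int(x,dM)+[M]$. Pass to a subsequence along which all these convergences are almost sure. For $s<t<\tau$, sum from the first grid point after $s$ to the first grid point after $t$, and use right-continuity.
\end{proof}

\section{The variational setting}\label{sec:setting}

The maps $A:\Omega\times\R_+\times\cV\to\cV^*$ and $\Sigma:\Omega\times\R_+\times\cV\to\cG$ are jointly measurable for the progressive and Borel $\sigma$-algebras. We extend them by zero to $\cH\setminus\cV$ and usually omit $(\omega,t)$. All conditions on them are imposed for $(\omega,t)$ outside one null set. A \emph{control} on $[0,T]$ is a function
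\[
\varrho(v)=K(t)+c_\varrho\,\cE(v),
\]
where $c_\varrho\ge1$ is a constant and $K\ge1$ is progressive with $\int_0^TK\,dt<\infty$ a.s.

\begin{assumption}\label{ass:main}
The map $s\mapsto\lb A(u+sv),x\rb$ is continuous on $\R$ for all $u,v,x\in\cV$. For all $R\ge1$ and $T>0$ there is a control $\varrho$ on $[0,T]$ such that, for $t\le T$ and $u,v\in\cV$ with $|u|,|v|\le R$,
\begin{align}
-2\lb A(u)-A(v),u-v\rb+\|\Sigma(u)-\Sigma(v)\|^2&\le(\varrho(u)+\varrho(v))\,|u-v|^2,\tag{M}\label{M}\\
|\lb A(u),v\rb|+\|\Sigma(u)\|^2&\le\varrho(u)+\varrho(v).\tag{G}\label{G}
\end{align}
\end{assumption}

Condition \eqref{G} allows, for example, $A=A_1+A_2$ with $\|A_1(u)\|_{\cV^*}^{p/(p-1)}+|A_2(u)|\le\varrho(u)$ when $\cE=\|\cdot\|_\cV^p$. Define
\begin{align*}
Q(u,v)&=2\lb A(u),u-v\rb-\|\Sigma(u)-\Sigma(v)\|^2,\\
\cD(u,v)&=Q(u,v)-2\lb A(v),u-v\rb+(\varrho(u)+\varrho(v))|u-v|^2 .
\end{align*}
Condition \eqref{M} says that $\cD\ge0$. After adding $1$ to $K$ we may, and always do, assume that
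\begin{equation}\label{eq:Dpos}
\cD(u,v)\ge|u-v|^2\qquad\text{for }|u|,|v|\le R .
\end{equation}
Take $v=0$ and $v=2^kx$ in \eqref{G}. For $|u|\le R$, $k\ge0$ and $|x|\le2^{-k}$ this gives
\begin{equation}\label{eq:scale}
\|\Sigma(u)\|^2\le2\varrho(u),\qquad|\lb A(u),x\rb|\le2^{1-k}\varrho(u)+c_\varrho b^k\cE(x).
\end{equation}
In particular $\|A(u)\|_{\cV^*}\le c\varrho(u)$. Together with \eqref{M}, this shows that $\Sigma:\cV\to\cG$ is continuous. Moreover, $A$ is demicontinuous. Indeed, suppose that $u_k\to u$ in $\cV$ and $A(u_k)\wto\xi$. Then \eqref{M} gives $\lb\xi-A(u-sx),sx\rb\ge-cs^2$ for $0<s<1$, and letting $s\downarrow0$ yields $\xi=A(u)$.

\begin{definition}
Let $\tau$ be a bounded stopping time. A \emph{solution} of \eqref{eq:spde} on $[0,\tau]$ is an adapted c\`adl\`ag $\cH$-valued process $u$ such that a.s.\ $\int_0^\tau\cE(u)\,dt<\infty$ and, in $\cV^*$,
\[
u(t)=u_0-\int_0^tA(u)\,ds+\int_0^t\Sigma(u)\,dY,\qquad t\le\tau .
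\]
A \emph{global solution} is a process that is a solution on $[0,T]$ for every $T>0$.
\end{definition}

By \eqref{eq:scale} the integrals exist. Lemma~\ref{lem:ito} applies to solutions and to their differences, after stopping at the exit time from a ball of $\cH$.

\begin{proposition}[Stability and uniqueness]\label{prop:stab}
Let Assumption~\ref{ass:main} hold. Let $u,v$ be solutions on $[0,\tau]$, where $\tau\le T$, with $|u|,|v|\le R$ on $[0,\tau)$. Put $\pi(t)=\exp(-\int_0^t(\varrho(u)+\varrho(v))\,ds)$. Then, for $\delta>0$,
\[
\P\Big(\sup_{t\le\tau}\Big[\pi(t)|u(t)-v(t)|^2+\int_0^t\pi\,\cD(u,v)\,ds\Big]>\delta\Big)
\le\E\Big(1\wedge\frac{|u(0)-v(0)|^2}{\delta}\Big).
\]
In particular, two solutions with the same initial value agree on their common interval.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ito} and the product rule, the expression in square brackets is at most $|u(0)-v(0)|^2+\fm(t)$. Now apply \eqref{eq:max0}. For uniqueness, stop when $|u|\vee|v|$ reaches $R$ and let $R\to\infty$.
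\end{proof}

\section{Convergence of the Galerkin approximations}\label{sec:galerkin}

Assumption~\ref{ass:main} is in force in this section. Let $\cH_1\subset\cH_2\subset\cdots$ be finite-dimensional subspaces of $\cV$ whose union $\cH_\infty$ is dense in $\cV$. Let $P_n$ be the $\cH$-orthogonal projection onto $\cH_n$, extended to $\cV^*$. We do not assume that the $P_n$ are uniformly bounded on $\cV$. The Galerkin equation is
\begin{equation}\label{eq:gal}
u_n(t)=P_nu_0-\int_0^tP_nA(u_n)\,ds+\int_0^tP_n\Sigma(u_n)\,dY .
\end{equation}

\begin{lemma}\label{lem:gal}
For all $n,R\in\mathbb N$ and $T>0$ there is an adapted c\`adl\`ag $\cH_n$-valued process that solves \eqref{eq:gal} up to and including the time $T\wedge\inf\{t:|u_n(t)|>R\}$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1]{GK80}. It gives a unique solution of a finite-dimensional equation $dx=\alpha(x)\,dt+\beta(x)\,dY$ with random coefficients that are continuous in $x$, provided the following holds. On each ball, $|\alpha|+\|\beta\|^2$ and
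\[
|x-x'|^{-2}\big[2(\alpha(x)-\alpha(x'),x-x')+\|\beta(x)-\beta(x')\|^2\big]
\]
are bounded above by a predictable process with integrable paths, and so is $(1+|x|^2)^{-1}[2(\alpha(x),x)+\|\beta(x)\|^2]$ on the whole space.

For $\alpha=-P_nA$ and $\beta=P_n\Sigma$, only the last condition can fail. Choose processes $k_j\ge0$ with integrable paths such that $2|x||\alpha(x)|+\|\beta(x)\|^2\le k_j$ for $|x|\le j+2$. Subtract from $\alpha$ the locally finite sum $\sum_{j\ge R}k_j(t)(|x|-j)^+x/|x|$. This sum is monotone and vanishes for $|x|\le R$. After the change, $2(\alpha(x),x)+\|\beta(x)\|^2\le k_R$ for all $x$.
\end{proof}

\subsection{The Cauchy property}
For the rest of the section we fix $R\ge1$, $T>0$ and $u_0$ with $|u_0|\le R$. We are given stopping times $\tau_n\le T$ and solutions $u_n$ of \eqref{eq:gal} on $[0,\tau_n]$ such that
\begin{equation}\label{eq:tight}
|u_n|\le R\text{ on }[0,\tau_n),\qquad\Big(\int_0^{\tau_n}\cE(u_n)\,dt\Big)_{n\ge1}\text{ is bounded in probability}.
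\end{equation}
These conditions persist if we pass to a subsequence or decrease the $\tau_n$. Let $\varrho$ be the control for the radius $R+1$, and put
\[
w_n(t)=\one_{[0,\tau_n)}(t)\exp\Big(-\int_0^t\varrho(u_n)\,ds\Big),\qquad\Lambda_n=\int_0^{\tau_n}\varrho(u_n)\,dt .
\]
Then $(\Lambda_n)$ is bounded in probability, and
\begin{equation}\label{eq:wbound}
\int_0^Tw_n\varrho(u_n)\,dt\le1,\qquad\int_0^Tw_n\|\Sigma(u_n)\|^2dt\le2 .
\end{equation}
We equip $S=\Omega\times[0,T]$ with the progressive $\sigma$-algebra and the measure $\P\otimes dt$. The notation $\E\int$ means integration over $S$. Random variables $X_{n,j}\ge0$ are called \emph{negligible} if $\lim_j\limsup_n\P(X_{n,j}>\delta)=0$ for every $\delta>0$.

\begin{proposition}\label{prop:core}
There are progressive processes $w:S\to[0,1]$ and $\bu:S\to\cV$, and adapted c\`adl\`ag processes $v_j$, each bounded in $\cV$, such that the following hold along a subsequence of the indices $n$.
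\begin{enumerate}[{\rm(1)}]
\item $w_n\wto w$, $w_nu_n\wto w\bu$ and $w_n\Sigma(u_n)\wto w\Sigma(\bu)$, weakly in $L^2$ over $S$.
\item $\E\int w\,\cE(v_j-\bu)\to0$ as $j\to\infty$.
\item $\sup_{t\le\tau_n}|u_n-v_j|$ and $\int_0^{\tau_n}Q(u_n,v_j)^+dt$ are negligible.
\end{enumerate}
In particular, $\sup_{t\le\tau_n\wedge\tau_m}|u_n-u_m|\to0$ in probability as $n,m\to\infty$ along this subsequence.
\end{proposition}

\begin{proof}
\textbf{Step 1}: weighted weak limits.
By \eqref{eq:wbound}, a subsequence of $(w_n,w_nu_n,w_n\Sigma(u_n))$ converges weakly in $L^2(S,\R\times\cH\times\cG)$ to some $(w,z,\beta)$. By Mazur's lemma there are convex combinations
\[
(\tilde w_n,\tilde z_n,\tilde\beta_n)=\sum_{k\ge n}\theta_{nk}\big(w_k,w_ku_k,w_k\Sigma(u_k)\big)
\]
that converge almost everywhere. We take the version $w=\limsup_n\tilde w_n$, which is nonincreasing in $t$. We have $|\tilde z_n|\le R\tilde w_n$ and $\|\tilde\beta_n\|^2\le\tilde w_n\sum_k\theta_{nk}w_k\|\Sigma(u_k)\|^2$. Where $\tilde w_n>0$, Jensen's inequality gives $\tilde w_n\varrho(\tilde z_n/\tilde w_n)\le\sum_k\theta_{nk}w_k\varrho(u_k)$. By \eqref{eq:wbound}, Fatou's lemma and lower semicontinuity of $\cE$, we can write $z=w\bu$ and $\beta=w\bS$, where $\bu$ and $\bS$ vanish on $\{w=0\}$ and
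\begin{equation}\label{eq:bar}
|\bu|\le R,\qquad\int\varrho(\bu)\,d\mu\le1,\qquad\int\|\bS\|^2d\mu\le2,\qquad d\mu:=w\,d\P\,dt .
\end{equation}
Since $0\le w_n\le1$, we have $\E\int w_ng\to\int g\,d\mu$ for all $g\in L^1(S)$. Since $\cE(w_nu_n)\le w_n\cE(u_n)$ and $\cE(w\bu)\le w\cE(\bu)$, Lemma~\ref{lem:approx} gives
\begin{equation}\label{eq:weakE}
\E\int w_n\lb\xi,u_n\rb\to\int\lb\xi,\bu\rb\,d\mu\qquad\text{for every $\cE$-integrable }\xi .
\end{equation}

\textbf{Step 2}: the comparison processes.
Let $\widehat\cE=\cE+|\cdot|^2$. We construct numbers $\lambda_j>0$ and bounded progressive processes $y_j,v_j,\gamma_j$ with
\[
dv_j=\lambda_j(y_j-v_j)\,dt+\gamma_j\,dY .
\]
The values of $y_j,v_j$ and the range of $\gamma_j$ will lie in one space $\cH_{n(j)}$, and
\begin{equation}\label{eq:epsj}
\eps_j:=\E|v_j(0)-u_0|^2+\int\big(\lambda_j|y_j-\bu|^2+\|\gamma_j-\bS\|^2+\widehat\cE(v_j-\bu)\big)\,d\mu\to0 .
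\end{equation}

Fix $\eps>0$. Choose a simple $\cF_0$-measurable $v^0:\Omega\to\cH_\infty$ with $\E|v^0-u_0|^2<\eps$. Choose a simple progressive $\gamma$, with range in some $\cH_n$ and with jump component bounded in $z$, such that $\int\|\gamma-\bS\|^2d\mu<\eps$. The martingale $M=\int\gamma\,dY$ has bounded jumps. Cutting $\gamma$ off at the exit time of $M$ from a large ball, we may assume that $M$ is bounded.

For $\lambda>0$ put $J_\lambda f(t)=\int_0^t\lambda e^{-\lambda(t-s)}f(s)\,ds$. For a simple progressive $\cH_\infty$-valued $y$, the process
\[
v^{\lambda,y}(t)=e^{-\lambda t}v^0+M(t)+J_\lambda(y-M)(t)
\]
solves $dv=\lambda(y-v)\,dt+\gamma\,dY$ with $v(0)=v^0$. It stays in a bounded subset of a finite-dimensional space, uniformly in $\lambda$, and it converges to $y$ in measure as $\lambda\to\infty$. Since $w$ is nonincreasing in $t$, Jensen's inequality gives $w\,\widehat\cE(J_\lambda f)\le J_\lambda(w\,\widehat\cE(f))$, and hence
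\begin{equation}\label{eq:contr}
\int\widehat\cE(J_\lambda f)\,d\mu\le\int\widehat\cE(f)\,d\mu .
\end{equation}
By \eqref{eq:bar} and the density of $\cH_\infty$, we can make $\int\widehat\cE(y-\bu)\,d\mu$ arbitrarily small. First choose $y$ so that it is less than $\eps$. Then choose $\lambda\ge1$ with $\int\widehat\cE(v^{\lambda,y}-y)\,d\mu<\eps$. Finally choose $y'$ with $\lambda\int\widehat\cE(y'-\bu)\,d\mu<\eps$. We have
\[
v^{\lambda,y'}-\bu=J_\lambda(y'-y)+(v^{\lambda,y}-y)+(y-\bu),
\]
so \eqref{eq:contr} gives $\int\widehat\cE(v^{\lambda,y'}-\bu)\,d\mu\le c\eps$, with $c$ depending only on $b$. For $\eps=1/j$ we take $(\lambda_j,y_j,\gamma_j,v_j)=(\lambda,y',\gamma,v^{\lambda,y'})$. This proves \eqref{eq:epsj}, and with it (2).

\textbf{Step 3}: an estimate at the final time.
Put
\[
\zeta_j=T\wedge\inf\{t:|v_j(t)|\ge R+1\},\qquad q_j(t)=\one_{[0,\zeta_j)}(t)\exp\Big(-\int_0^t\varrho(v_j)\,ds\Big).
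\]
Then $\int_0^Tq_j\varrho(v_j)\,dt\le1$. By \eqref{eq:scale}, $\xi_j:=q_jA(v_j)$ is $\cE$-integrable and $q_j\|\Sigma(v_j)\|^2\in L^1(S)$. We claim that
\begin{equation}\label{eq:deltaj}
\delta_j:=\int|\lb\xi_j,\bu-v_j\rb|\,d\mu\to0 .
\end{equation}
Fix $k\ge0$. By \eqref{eq:scale}, the set $\{|\bu-v_j|\le2^{-k}\}$ contributes at most $2^{1-k}+c_\varrho b^k\eps_j$. Its complement has $\mu$-measure at most $4^k\eps_j$. There, by \eqref{G}, the integrand is at most $3\varrho(v_j)+\varrho(\bu)\le c(\varrho(\bu)+\cE(v_j-\bu))$, and $\varrho(\bu)\in L^1(\mu)$. Hence $\limsup_j\delta_j\le2^{1-k}$, which proves the claim.

Let $n\ge n(j)$ and $\sigma=\tau_n\wedge\zeta_j$. Define
\begin{align*}
\pi_{n,j}(t)&=\exp\Big(-\int_0^{t\wedge\sigma}(\varrho(u_n)+\varrho(v_j))\,ds\Big),\\
X_{n,j}(t)&=\pi_{n,j}(t)\,|(u_n-v_j)(t\wedge\sigma)|^2+\int_0^tw_nq_j\,\cD(u_n,v_j)\,ds .
\end{align*}
Note that $\pi_{n,j}\one_{[0,\sigma)}=w_nq_j$. Apply It\^o's formula in $\cH_n$. Since $v_j(0)$ and the range of $\gamma_j$ lie in $\cH_n$, dropping $P_n$ from the initial value and from the quadratic variation only increases the result. Thus
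\begin{equation}\label{eq:key}
0\le X_{n,j}(t)\le|u_0-v_j(0)|^2+\int_0^tw_nq_j\,r_{n,j}\,ds+\fm(t),
\end{equation}
where
\begin{align*}
r_{n,j}={}&-2\lb A(v_j),u_n-v_j\rb-2\lambda_j(y_j-v_j,u_n-v_j)\\
&+\|\Sigma(u_n)-\gamma_j\|^2-\|\Sigma(u_n)-\Sigma(v_j)\|^2 .
\end{align*}
The terms $\|\Sigma(u_n)\|^2$ cancel, so $r_{n,j}$ is affine in $(u_n,\Sigma(u_n))$. By Step~1, $\E\int w_nq_jr_{n,j}$ converges as $n\to\infty$ to
\[
\int q_j\Big[-2\lb A(v_j),\bu-v_j\rb-2\lambda_j(y_j-v_j,\bu-v_j)+\|\bS-\gamma_j\|^2-\|\bS-\Sigma(v_j)\|^2\Big]d\mu .
\]
Use $-2(y_j-v_j,\bu-v_j)\le|y_j-\bu|^2$ and the first inequality in \eqref{eq:max}. We obtain
\begin{equation}\label{eq:final}
\limsup_n\E X_{n,j}(T)+\int q_j\|\bS-\Sigma(v_j)\|^2d\mu\le\eps_j+2\delta_j\to0\qquad(j\to\infty).
\end{equation}

\textbf{Step 4}: removal of the weights.
We have
\[
\int_0^{\tau_n}\cE(v_j)\,dt\le e^{\Lambda_n}\int_0^Tw_n\cE(v_j)\,dt,\qquad\lim_n\E\int w_n\cE(v_j)=\int\cE(v_j)\,d\mu ,
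\]
and the last integral is bounded in $j$. Hence $\limsup_j\limsup_n\P(\pi_{n,j}(T)<1/L)\to0$ as $L\to\infty$. On $\{\zeta_j<\tau_n\}$ we have $|(u_n-v_j)(\zeta_j)|\ge1$, so $X_{n,j}(T)\ge\pi_{n,j}(T)$. By \eqref{eq:final}, the events $G=G_{n,j,L}=\{\zeta_j\ge\tau_n,\ \pi_{n,j}(T)\ge1/L\}$ therefore satisfy
\begin{equation}\label{eq:good}
\lim_{L\to\infty}\limsup_j\limsup_n\P(G^c)=0 .
\end{equation}
On $G$ we have $\sigma=\tau_n$, and $q_j\ge w_nq_j\ge1/L$ on $[0,\tau_n)$. So \eqref{eq:Dpos} gives
\[
\E\int w_n|u_n-\bu|^2\le4R^2T\,\P(G^c)+2L\,\E X_{n,j}(T)+2\,\E\int w_n|v_j-\bu|^2 .
\]
Letting $n$, then $j$, then $L$ tend to infinity, we find
\begin{equation}\label{eq:strong}
\E\int w_n|u_n-\bu|^2\to0 .
\end{equation}
Also $\mu(q_j<1/L)=\lim_n\E\int w_n\one_{\{q_j<1/L\}}\le T\limsup_n\P(G^c)$. With \eqref{eq:final} and \eqref{eq:good}, this shows that $\Sigma(v_j)\to\bS$ in $\mu$-measure. By \eqref{eq:epsj}, $v_j\to\bu$ in $\cV$ in $\mu$-measure. Continuity of $\Sigma$ gives $\bS=\Sigma(\bu)$ $\mu$-a.e., and (1) follows.

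\textbf{Step 5}: an estimate uniform in time.
Write $\beta_j=\Sigma(v_j)-\gamma_j$. Then
\[
r_{n,j}^+\le2|\lb A(v_j),u_n-v_j\rb|+\lambda_j|u_n-y_j|^2+2\|\Sigma(u_n)-\Sigma(v_j)\|\,\|\beta_j\|+\|\beta_j\|^2 .
\]
Fix $j$. By \eqref{eq:strong}, $\E\int w_n|(\xi',u_n-v_j)|\to\int|(\xi',\bu-v_j)|\,d\mu$ for every bounded $\cH$-valued $\xi'$. Lemma~\ref{lem:approx}, applied with $x=w_n(u_n-v_j)$ and $x=w(\bu-v_j)$, extends this to $\xi_j$:
\begin{equation}\label{eq:absA}
\lim_n\E\int w_n|\lb\xi_j,u_n-v_j\rb|=\delta_j .
\end{equation}
Likewise, \eqref{eq:strong} gives $\lim_n\E\int w_n\lambda_j|u_n-y_j|^2\le\eps_j$. Next, $\lim_n\E\int w_nq_j\|\beta_j\|^2=\int q_j\|\beta_j\|^2d\mu$, and this tends to zero as $j\to\infty$ by \eqref{eq:epsj} and \eqref{eq:final}. Finally, $\E\int w_nq_j\|\Sigma(u_n)-\Sigma(v_j)\|^2\le8$. By the Cauchy--Schwarz inequality,
\[
\lim_j\limsup_n\E\int w_nq_j\,r_{n,j}^+=0 .
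\]
Hence $\sup_tX_{n,j}$ is negligible, by \eqref{eq:key} and the second inequality in \eqref{eq:max}. On $G$,
\begin{align*}
\sup_{t\le\tau_n}|u_n-v_j|^2&\le L\sup_tX_{n,j},\\
\int_0^{\tau_n}Q(u_n,v_j)^+dt&\le LX_{n,j}(T)+2L\int_0^Tw_n|\lb\xi_j,u_n-v_j\rb|\,dt .
\end{align*}
Now (3) follows from \eqref{eq:deltaj}, \eqref{eq:good} and \eqref{eq:absA}. The last assertion follows from (3) and the triangle inequality.
\end{proof}

\subsection{Identification of the limit}
The sequence $A(u_n)$ may fail to be weakly compact, because \eqref{G} gives only an $L^1$ bound. Its weak convergence will come from monotonicity.

\begin{proposition}\label{prop:limit}
Assume \eqref{eq:tight}. Let $\tau$ be a stopping time and $u$ an adapted c\`adl\`ag process such that, a.s., $\tau\le\tau_n$ for all large $n$ and $\sup_{t\le\tau}|u_n-u|\to0$. Then $u$ is a solution of \eqref{eq:spde} on $[0,\tau]$.
\end{proposition}

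\begin{proof}
By Fatou's lemma and \eqref{eq:tight}, $\int_0^\tau\cE(u)\,dt<\infty$ a.s. By stopping we may assume that $\int_0^\tau\varrho(u)\,dt$ is bounded by a constant. We replace $\tau_n$ by $\tau_n\wedge\tau$, so that a.s.\ $\tau_n=\tau$ for large $n$. All integrands below are set to zero outside $[0,\tau)$. Pass to the subsequence from Proposition~\ref{prop:core}. Since $w_n(u_n-u)\to0$ boundedly, we have $w\bu=wu$.

\textbf{Step 1}: $\int_0^{\tau_n}Q(u_n,u)^+dt\to0$ in probability.
By Proposition~\ref{prop:core}(3), $\sup_{t\le\tau}|v_j-u|\to0$ in probability. Moreover,
\[
\int_0^{\tau_n}\cE(v_j-u)\,dt\le e^{\Lambda_n}\int_0^Tw_n\cE(v_j-u)\,dt ,
\]
and the expectation of the last integral tends to $\E\int w\,\cE(v_j-\bu)$ as $n\to\infty$. So $\int_0^\tau\cE(v_j-u)\,dt\to0$ in probability, by Proposition~\ref{prop:core}(2). Continuity of $\Sigma$, \eqref{eq:scale} and Vitali's theorem give $\int_0^\tau\|\Sigma(v_j)-\Sigma(u)\|^2dt\to0$ in probability. On the event $\{\sup_{t\le\tau}|v_j-u|\le2^{-k}\}$, \eqref{eq:scale} gives
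\[
\int_0^{\tau_n}|\lb A(u_n),v_j-u\rb|\,dt\le2^{1-k}\Lambda_n+c_\varrho b^k\int_0^\tau\cE(v_j-u)\,dt ,
\]
so the left-hand side is negligible. The claim now follows from Proposition~\ref{prop:core}(3) and
\[
Q(u_n,u)=Q(u_n,v_j)+2\lb A(u_n),v_j-u\rb+\|\Sigma(u_n)-\Sigma(v_j)\|^2-\|\Sigma(u_n)-\Sigma(u)\|^2 .
\]

\textbf{Step 2}: the noise.
For $l>0$ let $\tau_n^l=\tau_n\wedge\inf\{t:\int_0^t\varrho(u_n)\,ds\ge l\}$ and $\chi_n^l=\one_{[0,\tau_n^l)}$. Apply Proposition~\ref{prop:core}(1) to an arbitrary subsequence, with $\tau_n^l$ in place of $\tau_n$. The new process $\bu$ again equals $u$ where the new $w$ is positive, and $\Sigma(u)\in L^2(S,\cG)$. Hence
\[
w_n\chi_n^l\big(\Sigma(u_n)-\Sigma(u)\big)\wto0\qquad\text{in }L^2(S,\cG)
\]
along the whole sequence, with norms bounded uniformly in $n$ and $l$. For $x\ge0$ we have $e^x\one_{\{x<L\}}=e^L\one_{\{x<L\}}-\int_0^Le^l\one_{\{x<l\}}\,dl$. Therefore
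\[
\chi_n^L=e^Lw_n\chi_n^L-\int_0^Le^lw_n\chi_n^l\,dl ,
\]
and dominated convergence in $l$ yields, for every $L$,
\begin{equation}\label{eq:weakS}
\chi_n^L\big(\Sigma(u_n)-\Sigma(u)\big)\wto0\qquad\text{in }L^2(S,\cG).
\end{equation}

\textbf{Step 3}: the drift.
Let $\varphi$ be progressive and bounded in $\cV$, with $|\varphi|\le1$. Put $u^s=u-s\varphi$ for $0<s\le1$. Expanding the inequality $\cD(u_n,u^s)\ge0$ gives
\begin{align*}
2s\lb A(u^s)-A(u_n),\varphi\rb\le{}&Q(u_n,u)^++2\big(\Sigma(u_n)-\Sigma(u),\Sigma(u^s)-\Sigma(u)\big)_\cG\\
&-2\lb A(u^s),u_n-u\rb+(\varrho(u_n)+\varrho(u^s))|u_n-u^s|^2 .
\end{align*}
Multiply by $\chi_n^L$, integrate over $S$, and let $n\to\infty$. The first term on the right tends to zero by Step~1, because $\int_0^T\chi_n^LQ(u_n,u)^+dt$ is bounded by a constant in view of \eqref{G}. The second tends to zero by \eqref{eq:weakS}. The third tends to zero by Lemma~\ref{lem:approx} with $x=\chi_n^L(u_n-u)$. The fourth has upper limit at most $cs^2$, with $c$ independent of $s$. By hemicontinuity and dominated convergence, $\E\int|\lb A(u^s)-A(u),\varphi\rb|\to0$ as $s\downarrow0$. Divide by $s$, let $s\downarrow0$, and then replace $\varphi$ by $-\varphi$. This proves
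\begin{equation}\label{eq:weakA}
\E\int\chi_n^L\lb A(u_n)-A(u),\varphi\rb\to0 .
\end{equation}

\textbf{Step 4}: the equation.
Fix $x\in\cH_\infty$ with $|x|\le1$, and define for $t\le\tau$
\[
\cR(t)=(u(t)-u_0,x)+\int_0^t\lb A(u),x\rb\,ds-\int_0^t(x,\Sigma(u)\,dY).
\]
Fix $t\in[0,T]$. For large $n$, \eqref{eq:gal} gives $\cR(t\wedge\tau_n^L)=((u-u_n)(t\wedge\tau_n^L),x)+I_n$, where
\[
I_n=\int_0^t\chi_n^L\lb A(u)-A(u_n),x\rb\,ds-\int_0^t\chi_n^L\big(x,(\Sigma(u)-\Sigma(u_n))\,dY\big).
\]
The sequence $(I_n)$ is bounded in $L^2(\Omega)$, and $\E\one_FI_n\to0$ for all $F\in\cF_T$. For the stochastic integral this follows from \eqref{eq:weakS}. For the other term, use \eqref{eq:weakA} with $\varphi(s)=\one_{[0,t]}(s)\,\P(F\,|\,\cF_s)\,x$.

Suppose that $\sup_{s\le\tau}|\cR(s)|\le k$ on $F$. Then $\one_F((u-u_n)(t\wedge\tau_n^L),x)$ is bounded in $L^2(\Omega)$ and tends to zero a.s. Hence $\E\one_F\cR(t\wedge\tau_n^L)\to0$, and
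\[
|\E\one_F\cR(t\wedge\tau)|\le2k\limsup_n\P(\tau_n^L<\tau)\le2k\sup_n\P(\Lambda_n\ge L).
\]
Let $L\to\infty$. As $F$ and $k$ were arbitrary, $\cR(t\wedge\tau)=0$ a.s. Right-continuity in $t$ and the density of $\cH_\infty$ in $\cV$ finish the proof.
\end{proof}

\section{Local well-posedness and a blow-up criterion}\label{sec:local}

For local existence, coercivity is needed only near each point of $\cH$, and relative to a centre that may be chosen freely.

\begin{assumption}\label{ass:loc}
For all $T>0$ and $x\in\cH$ there are $y\in\cV$, $r>|x-y|$, $\kappa>0$ and a progressive $K\ge0$ with paths in $L^1(0,T)$ such that, for $t\le T$ and $v\in\cV$ with $|v-y|\le r$,
\[
2\lb A(v),v-y\rb-\|\Sigma(v)\|^2\ge\kappa\,\cE(v)-K(t).
\]
\end{assumption}

\begin{theorem}[Local well-posedness]\label{thm:local}
Let Assumptions~\ref{ass:main} and~\ref{ass:loc} hold, and let $u_0:\Omega\to\cH$ be $\cF_0$-measurable. There are a stopping time $\sigma>0$ and a process $u$ on $[0,\sigma)$ with the following properties.
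\begin{enumerate}[{\rm(1)}]
\item (Existence) There are bounded stopping times $\sigma_k\uparrow\sigma$, with $\sigma_k<\sigma$, such that $u$ is a solution of \eqref{eq:spde} on each $[0,\sigma_k]$.
\item (Uniqueness and maximality) If $v$ is a solution on $[0,\tau]$ with $v(0)=u_0$, then a.s.\ $\tau<\sigma$ and $v=u$ on $[0,\tau]$.
\item (Blow-up criterion)
\[
\P\Big(\sigma<\infty,\ \sup_{t<\sigma}|u(t)|+\int_0^\sigma\cE(u)\,dt<\infty\Big)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1}: a solution up to a positive stopping time.
Take $T=1$. Countably many of the open balls $\{|x-y|<r\}$ from Assumption~\ref{ass:loc} cover $\cH$. Solutions can be patched along a countable $\cF_0$-measurable partition of $\Omega$, so we may assume that $|u_0-y|<r$ for a single pair $(y,r)$. Choose the Galerkin spaces with $y\in\cH_1$. Let $u_n$ be given by Lemma~\ref{lem:gal} with $R\ge|y|+r$, and let $\tau_n=1\wedge\inf\{t:|u_n(t)-y|\ge r\}$. By It\^o's formula,
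\[
|u_n(t)-y|^2+\kappa\int_0^t\cE(u_n)\,ds\le r^2+\int_0^tK\,ds+\fm(t),\qquad t\le\tau_n .
\]
Stopping when $\int_0^tK\,ds$ reaches a large level and using \eqref{eq:max}, we obtain \eqref{eq:tight}. By Proposition~\ref{prop:core} and the Borel--Cantelli lemma, we can pass to a subsequence and relabel it so that a.s.
\begin{equation}\label{eq:fast}
\sup_{t\le\tau_k\wedge\tau_{k+1}}|u_k-u_{k+1}|\le2^{-k-1}\qquad\text{for all large }k .
\end{equation}

To find a common stopping time we adapt \cite[Lemma 5.1]{GHZ}. Let $r'=\frac12(r+|u_0-y|)$ and
\[
\theta_k=\tau_k\wedge\inf\{t:|u_k(t)-y|\ge r'+2^{-k}\}.
\]
Fix $\omega$, and take $k_0$ so large that \eqref{eq:fast} holds for $k\ge k_0$ and $2^{-k_0}<r-r'$. For $k\ge k_0$, either $\theta_k=1$ or $|u_k(\theta_k)-y|\ge r'+2^{-k}$. If $\theta_k<\theta_{k+1}$, then \eqref{eq:fast} gives $|u_{k+1}(\theta_k)-y|\ge r'+2^{-k-1}$, which is a contradiction. So $(\theta_k)_{k\ge k_0}$ is nonincreasing, and $\tau=\lim_k\theta_k$ is a stopping time with $\tau\le\tau_k$ for $k\ge k_0$.

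If $k\ge k_0$ and $\theta_k<1$, then summing \eqref{eq:fast} gives
\[
|u_{k_0}(\theta_k)-y|\ge r'-2^{-k_0}>|u_0-y|\ge|u_{k_0}(0)-y| .
\]
Since $u_{k_0}$ is right-continuous, $\tau>0$. By \eqref{eq:fast}, $u_k$ converges uniformly on $[0,\tau]$ a.s. By Proposition~\ref{prop:limit}, the limit is a solution on $[0,\tau]$.

\textbf{Step 2}: the maximal solution.
We proceed as in \cite{Hor,BGV}. Let $\cS$ be the set of bounded stopping times $\tau$ for which a solution on $[0,\tau]$ exists. By Proposition~\ref{prop:stab}, these solutions are consistent and $\cS$ is closed under $\vee$. Hence $\sigma=\operatorname{ess\,sup}\cS$ is an increasing limit of elements $\sigma_k\in\cS$, and the solutions define a process $u$.

Let $\tau\in\cS$. Shift the filtration, the noise and the coefficients by $\tau$. Both assumptions are preserved, because they allow random coefficients and $\tau$ is bounded. Step~1 with initial value $u(\tau)$ then extends the solution to some $\tau'\in\cS$ with $\tau'>\tau$. Thus $\tau<\sigma$ a.s.\ for every $\tau\in\cS$. This proves (1) and (2).

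\textbf{Step 3}: the blow-up criterion.
For $L\in\mathbb N$ let
\[
\tau=L\wedge\sigma\wedge\inf\Big\{t<\sigma:|u(t)|+\int_0^t\cE(u)\,ds\ge L\Big\}.
\]
On the event in (3), $\tau=\sigma$ for large $L$. By Step~2, it therefore suffices to show that $\tau\in\cS$. Let $\varrho$ be the control for $R=T=L$. The processes $M=\int\one_{[0,\tau)}\Sigma(u)\,dY$ and $J=2\int\one_{[0,\tau)}(u,dM)+[M]$ are defined and c\`adl\`ag on $\R_+$. For $s<t<\tau$ with $u(s)\in\cV$, Lemma~\ref{lem:ito}, the equation and \eqref{G} give
\begin{align*}
|u(t)-u(s)|^2&=|u(t)|^2-|u(s)|^2-2(u(s),u(t)-u(s))\\
&\le c\int_s^\tau\varrho(u)\,dr+c(\tau-s)\cE(u(s))+J(t)-J(s)+2L|M(t)-M(s)| .
\end{align*}
Since $\cE(u)\in L^1(0,\tau)$, on $\{\tau>0\}$ there are $s_i\uparrow\tau$ with $(\tau-s_i)\cE(u(s_i))\to0$. Along them, the right-hand side tends to zero uniformly in $t\in(s_i,\tau)$. Hence $u(\tau-)$ exists in $\cH$. Setting $u(\tau)=u(\tau-)+M(\tau)-M(\tau-)$ on $\{\tau>0\}$ produces a solution on $[0,\tau]$.
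\end{proof}

\section{Global well-posedness}\label{sec:global}

\subsection{Existence, uniqueness and continuous dependence}

\begin{theorem}[Global well-posedness]\label{thm:global}
Let Assumption~\ref{ass:main} hold. Suppose that for each $T>0$ there are $\kappa>0$ and a progressive $\phi\ge0$ with paths in $L^1(0,T)$ such that
\begin{equation}\tag{C}\label{C}
\lb A(v),v\rb-\tfrac12\|\Sigma(v)\|^2\ge\kappa\,\cE(v)-\phi(t)(1+|v|^2),\qquad v\in\cV,\ t\le T .
\end{equation}
Then \eqref{eq:spde} has a unique global solution $u$ for every $\cF_0$-measurable $u_0:\Omega\to\cH$. With $\Phi(t)=2\int_0^t\phi\,ds$, it satisfies for all $L>0$
\begin{equation}\label{eq:tail}
\P\Big(\sup_{t\le T}\Big[|u(t)|^2+2\kappa\int_0^t\cE(u)\,ds\Big]>Le^{\Phi(T)}\Big)\le\E\Big(1\wedge\frac{1+|u_0|^2}{L}\Big).
\end{equation}
If $u_0^n\to u_0$ in probability, then the corresponding solutions satisfy $\sup_{t\le T}|u^n-u|\to0$ in probability for every $T>0$.
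\end{theorem}

\begin{proof}
Condition \eqref{C} implies Assumption~\ref{ass:loc} with $y=0$. Let $(u,\sigma)$ be given by Theorem~\ref{thm:local}. On $[0,\sigma_k\wedge T]$, Lemma~\ref{lem:ito} and \eqref{C} yield
\[
e^{-\Phi(t)}(1+|u(t)|^2)+2\kappa\int_0^te^{-\Phi}\cE(u)\,ds\le1+|u_0|^2+\fm(t).
\]
By \eqref{eq:max0} and $k\to\infty$, \eqref{eq:tail} holds with the supremum taken over $t\in[0,T]\cap[0,\sigma)$. The blow-up criterion gives $\sigma>T$ a.s. So $u$ is global and \eqref{eq:tail} holds.

For the last assertion, let $\tau_n=T\wedge\inf\{t:|u(t)|\vee|u^n(t)|\ge R\}$. By \eqref{eq:tail}, $\sup_n\P(\tau_n<T)\to0$ as $R\to\infty$. For fixed $R$, again by \eqref{eq:tail}, the integrals $\int_0^T(\varrho(u)+\varrho(u^n))\,dt$ are bounded in probability. Proposition~\ref{prop:stab} therefore gives
\begin{equation}\label{eq:contdep}
\sup_{t\le\tau_n}|u^n-u|^2+\int_0^{\tau_n}\cD(u^n,u)\,dt\to0\qquad\text{in probability},
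\end{equation}
and we let $R\to\infty$.
\end{proof}

\subsection{Second moments}

\begin{proposition}\label{prop:moments}
In Theorem~\ref{thm:global}, suppose that on $[0,T]$
\begin{equation}\label{eq:Ceta}
\lb A(v),v\rb-(\tfrac12+\eta)\|\Sigma(v)\|^2\ge\kappa\,\cE(v)-\phi(t)|v|^2-\sum_{i=1}^m\psi_i(t)|v|^{2-p_i}.
\end{equation}
Here $\eta,\kappa>0$, $p_i\in(0,2]$, $\phi\in L^1(0,T)$ is nonnegative and deterministic, and the $\psi_i\ge0$ are progressive with integrable paths. Then, with $c$ depending only on $\eta,\kappa,m$, the $p_i$ and $\|\phi\|_{L^1}$,
\[
\E\sup_{t\le T}|u(t)|^2+\E\int_0^T\cE(u)\,dt\le c\Big(\E|u_0|^2+\sum_{i=1}^m\E\|\psi_i\|_{L^1(0,T)}^{2/p_i}\Big).
\]
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Let $\tau$ be the minimum of $T$ and the first time at which $|u|+\int_0^\cdot\|\Sigma(u)\|^2ds$ reaches $L$. Put $u^*=\sup_{t\le\tau}|u|$. Then $u^*\in L^2(\Omega)$, since the jump at $\tau$ is that of a square integrable martingale. Let $\Psi=2\sum_i\|\psi_i\|_{L^1}(u^*)^{2-p_i}$ and $I=\int_0^\tau\|\Sigma(u)\|^2dt$. Lemma~\ref{lem:ito} gives, for $t\le\tau$,
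\[
e^{-\Phi(t)}|u(t)|^2+2\int_0^te^{-\Phi}\big(\kappa\,\cE(u)+\eta\|\Sigma(u)\|^2\big)ds\le|u_0|^2+\Psi+\fm(t).
\]
By Davis' inequality, $\E\sup_{t\le\tau}|\fm|\le c(\E(u^*)^2)^{1/2}(\E I)^{1/2}+2\E I$. Taking expectations at time $\tau$ bounds $\E I+\E\int_0^\tau\cE(u)\,dt$ by $c(\E|u_0|^2+\E\Psi)$. Taking the supremum first then gives the same bound for $\E(u^*)^2$. By Young's inequality, $\Psi\le\eps(u^*)^2+c_\eps\sum_i\|\psi_i\|_{L^1}^{2/p_i}$. Absorb the first term and let $L\to\infty$.
\end{proof}

\begin{remark}
The estimate fails for $\eta=0$. The scalar equation $du=-u^3dt+\sqrt2\,u^2dW$ with $u_0=1$ satisfies \eqref{eq:Ceta} with $\eta=0$. Here $(\sqrt2\,u)^{-1}$ is a Bessel process of dimension four. So $u^2$ is a strict local martingale, and $\E\sup_{t\le T}u^2=\infty$.
\end{remark}

\section{Applications and optimality}\label{sec:appl}

\subsection{The critical variational setting}
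Let $\cV$ be a Hilbert space, and let $\|\cdot\|_\theta$ be the norm of $[\cV^*,\cV]_\theta$. We recall \cite[Assumption 5.1]{BGV}. The coefficients are
\[
A(v)=A_L(v)v+A_S(v)v-F(v)-\sum_if_i,\qquad\Sigma(v)=\Sigma_0(v)v+\Gamma(v)+\gamma_0 .
\]
The following conditions hold for $t\le T$ and $|u|,|v|\le R$. The exponents $\alpha\in[0,\frac12]$, $\beta\in[\frac12,1]$ and $\rho>0$ may differ from term to term, and between the two components of the noise.
\begin{enumerate}[(i)]
\item One has $\|A_L(u)x\|_{\cV^*}\lesssim\|x\|_\cV$, $\|A_S(u)x\|_\alpha\le K_A\|x\|_\beta$ and $\|\Sigma_0(u)x\|\le K_\Sigma\|x\|_\beta$, where $K_A\in L^{1/(1+\alpha-\beta)}(0,T)$ and $K_\Sigma\in L^{1/(1-\beta)}(0,T)$. The differences of these operators at $u$ and $v$ obey the same bounds with the extra factor $|u-v|$.
\item One has $\|F(0)\|_\alpha\lesssim1$ and $\|F(u)-F(v)\|_\alpha\lesssim(1+\|u\|_\beta^\rho+\|v\|_\beta^\rho)\|u-v\|_\beta$, where $\beta>\frac12$ and $(1+\rho)(2\beta-1)\le1+2\alpha$. The same bounds hold for $\Gamma$ in the norm of $\cG$, with $(1+\rho)(2\beta-1)\le1$.
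\item One has $\lb(A_L(u)+A_S(u))x,x\rb-\frac12\|\Sigma_0(u)x\|^2\ge\kappa_R\|x\|_\cV^2-\phi_R|x|^2$, where $\kappa_R>0$ and $\phi_R\in L^1(0,T)$.
\item Almost surely $\|\gamma_0\|\in L^2(0,T)$ and $\|f_i\|_{\theta_i}\in L^{p_i}(0,T)$, where $p_i\in[1,2]$ and $\theta_i\ge\frac1{p_i}-\frac12$.
\end{enumerate}

\begin{proposition}\label{prop:critical}
Conditions {\rm(i)--(iv)} imply Assumptions~\ref{ass:main} and~\ref{ass:loc} with $\cE=\|\cdot\|_\cV^2$. The controls can be chosen so that $\cD(u,v)\ge\kappa_R\|u-v\|_\cV^2$.
\end{proposition}

\begin{proof}
Hemicontinuity is clear. Let $K$ be the sum of $1$, $\phi_R$, $\|\gamma_0\|^2$, the $\|f_i\|_{\theta_i}^{p_i}$, and the integrable powers of $K_A$ and $K_\Sigma$ from (i). A term with infinite exponent is bounded and is omitted. Put $\Theta=K+\|u\|_\cV^2+\|v\|_\cV^2$. We use
\begin{equation}\label{eq:interp}
\|x\|_\beta\lesssim|x|^{2-2\beta}\|x\|_\cV^{2\beta-1},\qquad|\lb\xi,x\rb|\lesssim\|\xi\|_\alpha\|x\|_{1-\alpha}.
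\end{equation}
We have $\|u\|_\beta+\|v\|_\beta\lesssim\Theta^{\beta-1/2}$, $K_A\lesssim\Theta^{1+\alpha-\beta}$ and $K_\Sigma\lesssim\Theta^{1-\beta}$. Hence each summand $\xi$ of $A(u)$ satisfies $\|\xi\|_\alpha\lesssim\Theta^{1/2+\alpha}$ for its own $\alpha$, where $\alpha=0$ for $A_L$ and $\alpha=\frac1{p_i}-\frac12$ for $f_i$. Also $\|v\|_{1-\alpha}\lesssim\Theta^{1/2-\alpha}$ and $\|\Sigma(u)\|^2\lesssim\Theta$. This proves \eqref{G}.

Let $e=u-v$. By \eqref{eq:interp}, each term in the following table is bounded in absolute value by $c\,\Theta^\vartheta|e|^{2\vartheta}\|e\|_\cV^{2-2\vartheta}$:
\[
\begin{array}{l|l}
\text{term}&\vartheta\\\hline
\lb(A_L(u)-A_L(v))v,e\rb&\frac12\\
\lb(A_S(u)-A_S(v))v,e\rb&\frac12+\alpha\\
\lb F(u)-F(v),e\rb&1+\alpha-\beta\\
\|(\Sigma_0(u)-\Sigma_0(v))v\|^2&1\\
\|\Gamma(u)-\Gamma(v)\|^2&2-2\beta
\end{array}
\]
For $F$ and $\Gamma$ we used that the conditions in (ii) read $\rho(\beta-\frac12)\le\vartheta$ and $\rho(2\beta-1)\le\vartheta$, respectively. In particular $\vartheta\in(0,1]$ in every row. By Young's inequality, each term is at most $\eps\|e\|_\cV^2+c_\eps\Theta|e|^2$. Similarly, $\|\Sigma_0(u)e\|^2\lesssim\|e\|_\cV^2+K|e|^2$. Together with (iii), this gives $\eta>0$ and $c_1\ge1$, depending on $R$ and $T$, such that
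\begin{equation}\label{eq:strongmon}
2\lb A(u)-A(v),e\rb-(1+\eta)\|\Sigma(u)-\Sigma(v)\|^2\ge\kappa_R\|e\|_\cV^2-c_1\Theta|e|^2 .
\end{equation}
This proves \eqref{M} and the bound for $\cD$.

Given $x\in\cH$, let $R=|x|+2$. Choose $r\in(0,1]$ with $4c_1r^2\le\kappa_R$, and then $y\in\cV$ with $|x-y|<r$. For $|v-y|\le r$, apply \eqref{eq:strongmon} to the pair $(v,y)$. Since $\Theta\le K+2\|v-y\|_\cV^2+3\|y\|_\cV^2$, the right-hand side is at least $\frac12\kappa_R\|v-y\|_\cV^2-c(K+\|y\|_\cV^2)$. Moreover, \eqref{G} applied to $\eps(v-y)$ shows that $|\lb A(y),v-y\rb|\le c\eps\|v-y\|_\cV^2+2\eps^{-1}\varrho(y)$ for $0<\eps\le1$. Finally,
\[
\|\Sigma(v)\|^2\le(1+\eta)\|\Sigma(v)-\Sigma(y)\|^2+c\varrho(y).
\]
Taking $\eps$ small, we obtain Assumption~\ref{ass:loc}.
\end{proof}

Thus Theorem~\ref{thm:local} contains the maximal solution and the blow-up criterion of \cite[Theorems 5.6(1) and 6.4]{BGV}. The coercivity condition of \cite[Theorem 7.1]{BGV} has additional terms $\psi(t)\|v\|_{1-\theta}$, with $\psi\in L^p(0,T)$, $p\in[1,2]$ and $\theta\ge\frac1p-\frac12$. By \eqref{eq:interp} and Young's inequality,
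\[
\psi\|v\|_{1-\theta}\le\eps\|v\|_\cV^2+c_\eps\psi^p|v|^{2-p}.
\]
So that condition is a case of \eqref{eq:Ceta}, which implies \eqref{C}. Theorem~\ref{thm:global} and Proposition~\ref{prop:moments} then give \cite[Theorem 7.1]{BGV}, including its moment bound. The continuous dependence in $L^2(0,T,\cV)$ from \cite[Theorem 7.5]{BGV} follows from \eqref{eq:contdep}.

\subsection{Locally monotone equations}
Let $\cE=\|\cdot\|_\cV^p$. The existence and uniqueness theorems in \cite{LR10,BLZ,RSZ,KM} assume hemicontinuity, \eqref{C}, and \eqref{eq:introLM} with the noise term included. They also assume, for some $k\ge0$, bounds of the form
\begin{align*}
|\rho_1(u)|+|\rho_2(u)|&\le c(1+\|u\|_\cV^p)(1+|u|^k),\\
\|A(u)\|_{\cV^*}^{p/(p-1)}&\le(K(t)+c\|u\|_\cV^p)(1+|u|^k).
\end{align*}
The first bound gives \eqref{M}. The second gives the estimate for $A$ in \eqref{G} by Young's inequality, and the estimate for $\Sigma$ then follows from \eqref{C}. Hence Theorem~\ref{thm:global} applies. None of the further hypotheses of these papers is needed for existence, uniqueness or continuous dependence in probability.

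\begin{example}[The $p$-Laplacian on $\R^d$ with critical reaction and noise]
Let $p>\max\{2,d\}$ and $r=p-2+2p/d$. Consider
\[
du=\big[\operatorname{div}(|\nabla u|^{p-2}\nabla u)+f(u)\big]dt+\big[|\nabla u|^{p/2}\beta+g(u)\big]dY\qquad\text{on }\R^d .
\]
Here $f:\R\to\R$ and $g:\R\to\cU$ vanish at zero and satisfy
\begin{gather*}
|f(s)-f(s')||s-s'|+\|g(s)-g(s')\|_\cU^2\le c(1+|s|^r+|s'|^r)|s-s'|^2,\\
sf(s)+\tfrac12\|g(s)\|_\cU^2\le cs^2 .
\end{gather*}
The vector $\beta\in\cU$ is orthogonal to the range of $g$, and $\|\beta\|_\cU^2\le8(p-1)/p^2$. Gradient noise of this kind also appears in \cite{NS}. One may take $f(s)=-|s|^rs$ and $g(s)=\sqrt2\,|s|^{r/2}s\,\beta'$ with a unit vector $\beta'\perp\beta$. This choice leaves no room in the coercivity condition.

Let $\cH=L^2(\R^d)$, $\cV=\{v\in\cH:\nabla v\in L^p\}$ and $\cE(v)=\|\nabla v\|_{L^p}^p$. By the Gagliardo--Nirenberg inequality, $\|v\|_{L^\infty}^r\le c_R\,\cE(v)$ on each ball of $\cH$. This gives \eqref{G}, and it controls the contributions of $f$ and $g$ to \eqref{M}. Differentiation along the segment from $\xi'$ to $\xi$ and the Cauchy--Schwarz inequality show that
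\[
\big(|\xi|^{p/2}-|\xi'|^{p/2}\big)^2\le\frac{p^2}{4(p-1)}\big(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi'\big)\cdot(\xi-\xi'),
\]
so the gradient terms contribute to \eqref{M} with the right sign. Condition \eqref{C} holds with $\kappa=(p-2)^2/p^2$. Thus the equation is globally well-posed in $L^2(\R^d)$. Here $\cV$ is not a Hilbert space and its embedding is not compact, so the equation lies outside \cite{AV,BGV,RSZ,KM}.
\end{example}

\subsection{Optimality of the monotonicity condition}
The following construction is modelled on Yorke's example of a differential equation without solutions in Hilbert space \cite{Yor}.

\begin{theorem}\label{thm:sharp}
Let $h:\R_+\to\R_+$ be nondecreasing with $h(s)/s\to\infty$ as $s\to\infty$. There are a triple of Hilbert spaces and a deterministic hemicontinuous $A$ such that, with $\Sigma=0$ and $\cE=\|\cdot\|_\cV^2$, conditions \eqref{G} and \eqref{C} hold and
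\begin{equation}\label{eq:Mh}
-2\lb A(u)-A(v),u-v\rb\le3\big(h(\cE(u))+h(\cE(v))\big)|u-v|^2,\qquad u,v\in\cV,
\end{equation}
but for some $u_0\in\cH$ there is no solution on any interval $[0,\tau]$ with $\tau>0$. There is a second example with these three properties and a compact embedding, in which uniqueness fails.
\end{theorem}

\begin{proof}
\textbf{Step 1}: the operator.
Choose $s_k>0$ with $s_{k+1}\ge2s_k$ and $h(s_k)\ge4^ks_k$ for $k\ge1$. Put
\[
a_k=4^ks_k,\qquad t_k=\sum_{i\ge k}\frac3{a_i},\qquad I_k=(t_{k+1},t_k],\qquad r_k=8^{-k}.
\]
Then $a_k|I_k|=3$ and $s_kt_k\le6\cdot4^{-k}$. Let $\Lambda=\operatorname{diag}(1/t_k)$ on $\ell^2$ and $[x]=|\Lambda^{1/2}x|$. Take $\cH=\ell^2\oplus\ell^2$ and $\cV=D(\Lambda^{1/2})\oplus\ell^2$, with $\|(x,y)\|_\cV^2=[x]^2+|y|^2$.

Let $(e_k)$ be the standard basis of $\ell^2$. Let $\Pi_k$ be the orthogonal projection onto the closed span of $\{e_i:i\ge k\}$, and let $T_k$ be the metric projection onto the ball of radius $r_k$. Put $\theta_k(x)=1\wedge(s_k^{-1/2}[x]-1)^+$. Define $A(t,(x,y))=(\Lambda x,-F(t,x,y))$, where
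\[
F(t,x,y)=a_k\big(\theta_k(x)\,T_k\Pi_ky+16^{-k}e_k\big)\qquad\text{for }t\in I_k,
\]
and $F=0$ for all other $t$. On $I_k$ we have $|F|\le2a_kr_k$, and this bound is integrable in time. Hence \eqref{G} and \eqref{C} hold.

Let $t\in I_k$, $u=(x,y)$ and $v=(x',y')$. If $[x]^2,[x']^2\le s_k$, then $F(t,u)=F(t,v)$, and \eqref{eq:Mh} is clear. Otherwise $a_k\le h(\cE(u))+h(\cE(v))$. Since $a_kr_k^2\le s_k$,
\begin{align*}
2|F(t,u)-F(t,v)||y-y'|&\le2a_k|y-y'|^2+2a_kr_ks_k^{-1/2}[x-x']\,|y-y'|\\
&\le3a_k|y-y'|^2+2[x-x']^2,
\end{align*}
and \eqref{eq:Mh} follows.

\textbf{Step 2}: non-existence.
Let $u_0=(x_0,0)$, where $x_0=(2e\sqrt{s_kt_k})_{k\ge1}\in\ell^2$. Suppose that $(x,y)$ is a solution on $[0,\tau]$, and consider only those $k$ with $t_k\le\tau$. Then $x(t)=e^{-t\Lambda}x_0$. Its $k$-th coordinate shows that $[x(t)]^2\ge4s_k$ on $I_k$, so $\theta_k(x)=1$ there. The coordinate $y_i$ vanishes on $[0,t_{i+1}]$, so $\Pi_ky=y$ on $[0,t_k]$. Thus
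\begin{equation}\label{eq:yode}
y'=a_k\min\{1,r_k/|y|\}\,y+a_k16^{-k}e_k\qquad\text{on }I_k .
\end{equation}
All coordinates of $y$ are therefore nonnegative and nondecreasing. Moreover, $y_k(t_k)\ge3\cdot16^{-k}$, and $|y|'\ge a_k\min\{|y|,r_k\}$ on $I_k$. So the numbers $n_k=|y(t_k)|/r_k$ satisfy
\[
n_k\ge3\cdot2^{-k},\qquad n_k\ge\min\{1,\tfrac18e^3n_{k+1}\}.
\]
Since $e^3/8>2$, iterating the second inequality gives $n_k\ge1$. In particular $|y|\ge r_{k+1}$ on $I_k$.

The first term on the right of \eqref{eq:yode} is radial. Hence the unit vector $\hat y=y/|y|$ satisfies
\[
\int_{I_k}|\hat y'|\,dt\le3\cdot16^{-k}/r_{k+1}=24\cdot2^{-k}.
\]
So $\hat y(t)$ converges in norm to a unit vector as $t\downarrow0$. This vector lies in the range of every $\Pi_k$, which is impossible.

\textbf{Step 3}: non-uniqueness.
Replace the second copy of $\ell^2$ by $\R$, and take $F=a_k\theta_k(x)T_ky$ on $I_k$. The embedding is now compact, and Step~1 is unchanged. Let $a(t)=a_k$ on $I_k$. The function $y(t)=r_1\exp(-\int_t^{t_1}a\,ds)$ tends to zero as $t\downarrow0$, and it is at most $r_k$ on $I_k$. Both $(e^{-t\Lambda}x_0,0)$ and $(e^{-t\Lambda}x_0,y(t))$ are therefore solutions on $[0,t_1]$.
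\end{proof}

\begin{remark}\label{rem:RSZ}
For $h(s)=s^3$ we can take $s_k=2^k$, and then $|F|\le2$. In this case $A$ has linear growth from $\cV$ to $\cV^*$ and satisfies \eqref{eq:introLM} with a constant on each ball of $\cV$. These are the hypotheses under which \cite[Theorem 2.6]{RSZ} provides a martingale solution when the embedding is compact. So compactness cannot be removed from that part of their theorem, although it can be removed under their condition for uniqueness.
\end{remark}

\end{document}
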